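# Primordial Black Holes from Pre-Big Bang inflation without a small sound speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that pre-big bang inflation can produce primordial black holes in the dark-matter mass window with the standard sound speed $c_s=1$. Previous work, based on a single axion, required $0.003\lesssim c_s\lesssim0.01$, and we prove that no monotonic time dependence of $c_s$ can raise that upper limit above about $0.1$. We then consider the two axions exchanged by the S-duality of the type IIB string. If the low-energy solution crosses the self-dual coupling before reaching the string curvature, one axion keeps the observed nearly flat spectrum, while the other develops a peak at the onset of the string phase. With the formation criterion and the observational constraints of the earlier analysis, production becomes possible in the whole range $0.01\le c_s\le1$. We also estimate that the model can satisfy the isocurvature bounds, which generically limit the single-axion model to about $10^{-3}$ of the dark matter.

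## 1 Introduction

Primordial Black Holes (PBHs) remain a candidate for all of the dark matter in the mass window $M\sim10^{18}-10^{22}$ g [1]. They can form when large inhomogeneities re-enter the horizon. The usual criterion is that the curvature spectrum reach $P_c=10^{-2}$ on the corresponding scale, about seven orders of magnitude above its value in the cosmic microwave background (CMB).

In the pre-big bang scenario [2] this possibility was studied by Conzinu, Gasperini and Marozzi [3]. They enhanced the fluctuations of the Kalb-Ramond axion by a sudden drop of its sound speed at the beginning of the high-curvature string phase. They found significant production only for $0.003\lesssim c_s\lesssim0.01$, and none for $c_s=1$. The extension to collapse in a dust era [4] relies on the same drop. The non-minimal models of [5] allow a growing scalar spectrum, but it peaks at the end-point frequency. To our knowledge, no string computation has produced such a small $c_s$.

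Our purpose is to remove this requirement. We keep the low-energy solutions and the string-phase kinematics of [3], and make two changes. First, we choose the integration constant of the dilaton so that the ten-dimensional coupling crosses its self-dual value while the curvature is still small. Second, we let the axion and its S-dual partner both act as curvatons, one after the other. The ratio of small-scale to large-scale power is then set by the inverse of the ten-dimensional coupling at the onset of the string phase, and is large because that coupling is weak.

Several ingredients are known. The low-energy spectra of the type IIB axions were computed by Copeland, Lidsey and Wands [6]. The continuation of Kasner solutions by duality is discussed in [7]. In ordinary inflation, blue or peaked curvaton spectra have been obtained from a varying kinetic term [8, 9, 10]. The isocurvature problem of PBH dark matter was identified in [11, 12], and its resolution by two distinct sources is noted in [11]. What is new is the realization of such a peak by the pre-big bang dynamics, the bounds of Sect. 2, and the resulting allowed region.

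As in [3], we treat the string phase phenomenologically, take the bounce to be instantaneous, and use the linear spectrum with the threshold $P_c$. We do not compute the PBH mass function.

In Sect. 2 we derive and bound the exact spectrum for two phases of inflation. Sect. 3 introduces the model, and Sect. 4 lists its constraints. In Sect. 5 we determine the region compatible with PBH production, and Sect. 6 contains our conclusions.

## 2 Two phases of inflation: exact spectrum and bounds

Consider a massless fluctuation $u$ with pump field $\xi$, obeying in conformal time

$$u_k''+2\frac{\xi'}{\xi}u_k'+c_s^2k^2u_k=0. \tag{2.1}$$

We set $\tau=-\eta$ and take

$$\xi=\xi_s\left(\frac{\tau}{\tau_s}\right)^{\frac12-\nu}\quad(\tau>\tau_s),\qquad \xi=\xi_s\left(\frac{\tau}{\tau_s}\right)^{\frac12-\mu}\quad(\tau_1<\tau<\tau_s), \tag{2.2}$$

with $\mu>0$. The sound speed is 1 in the first phase and a constant $c\le1$ in the second. We normalize $\xi(\tau_1)=1$, so that $u$ is canonical at the bounce, and define $H_1=k_1=1/\tau_1$, $k_s=1/\tau_s$, $z_s=\tau_s/\tau_1$ and $x=k/k_s$.

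Up to a phase, the solution starting in the vacuum is

$$u_k=\frac{\sqrt{\pi\tau_s}}{2\xi_s}\times\begin{cases}(\tau/\tau_s)^{\nu}\,H_\nu(k\tau), & \tau>\tau_s,\\[2pt] (\tau/\tau_s)^{\mu}\left[AJ_\mu(ck\tau)+BY_\mu(ck\tau)\right], & \tau<\tau_s,\end{cases} \tag{2.3}$$

where $H_\nu\equiv H^{(1)}_\nu$. Following [3], we require $u$ and $u'$ to be continuous. The identity $(y^\alpha Z_\alpha)'=y^\alpha Z_{\alpha-1}$ and the Wronskian $J_\mu Y_{\mu-1}-J_{\mu-1}Y_\mu=2/\pi y$ then give

$$B=\frac{\pi x}{2}\left[J_\mu(cx)H_{\nu-1}(x)-c\,J_{\mu-1}(cx)H_\nu(x)\right].$$

Outside the horizon only this term survives, and $Y_\mu(y)\to-\Gamma(\mu)(2/y)^\mu/\pi$. In terms of $j_\alpha(y)\equiv\Gamma(\alpha+1)(2/y)^\alpha J_\alpha(y)$, the frozen spectrum is

$$P_u=\frac{k^3|u_k|^2}{2\pi^2}=\left(\frac{H_1}{2\pi}\right)^2z_s^{2\mu-3}F(x), \tag{2.4}$$

$$F(x)=\frac{\pi x^3}{2}\left|\,j_{\mu-1}(cx)H_\nu(x)-\frac{x}{2\mu}\,j_\mu(cx)H_{\nu-1}(x)\right|^2. \tag{2.5}$$

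One checks that $F\equiv1$ for $\nu=\mu=3/2$, $c=1$. The asymptotic branches are

$$F\simeq C(\nu)\,x^{3-2\nu}\quad(x\ll1,\ \nu>0),\qquad F\simeq C(\mu)\,x^{3-2\mu}\quad(x\gg1,\ c=1), \tag{2.6}$$

with $C(\alpha)=2^{2\alpha-1}\Gamma^2(\alpha)/\pi$. This function is log-convex and equals 1 at $\alpha=1/2$ and $3/2$, so $C\le1$ in between.

For $\nu<3/2<\mu$ the spectrum has a peak near $cx\sim1$, where neither branch applies. We therefore bound it, taking $1/2\le\nu\le3/2$ and $\mu=3/2+\beta$ with $0\le\beta\le1$. Nicholson's formula [13],

$$|H_\alpha(x)|^2=\frac{8}{\pi^2}\int_0^\infty K_0(2x\sinh t)\cosh(2\alpha t)\,dt,$$

shows that $|H_\alpha|$ grows with $|\alpha|$. Comparison with the orders $1/2$ and $3/2$ gives

$$|H_{\nu-1}|^2\le\frac{2}{\pi x},\qquad |H_\nu|^2\le\frac{2}{\pi x}\left(1+x^{-2}\right). \tag{2.7}$$

Now multiply the expression inside the modulus in (2.5) by $H^*_{\nu-1}$ or by $H^*_\nu$, and take the imaginary part. Since $|{\rm Im}\,H_\nu H^*_{\nu-1}|=2/\pi x$, we obtain two lower bounds. The triangle inequality supplies an upper one:

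$$\max\left\{x|j_{\mu-1}|,\ \frac{x^2|j_\mu|}{2\mu\sqrt{1+x^{-2}}}\right\}\le\sqrt{F}\le\sqrt{1+x^2}\,|j_{\mu-1}|+\frac{x^2|j_\mu|}{2\mu}, \tag{2.8}$$

where $j$ is evaluated at $cx$. Poisson's integral [13] implies $|j_\alpha|\le1$ and $j_\alpha(y)\ge1-y^2/(4\alpha+4)$. Hence, at $x=1/c$,

$$\max\left\{\frac{5}{6c},\ \frac{0.18}{c^2\sqrt{1+c^2}}\right\}\le\sqrt{F(1/c)}\le U(c)\equiv\sqrt{1+c^{-2}}+\frac{1}{3c^2}. \tag{2.9}$$

To bound $F$ for all $x$ we use Sonine's integral [13]. It states that $j_{\alpha+\beta}(y)$ is the average of $j_\alpha(yt)$ over $0<t<1$ with weight $t^{2\alpha+1}(1-t^2)^{\beta-1}$. The half-integer functions satisfy

$$y|j_{1/2}(y)|\le1,\qquad \tfrac13y^2|j_{3/2}(y)|\le\min\left\{y^2/3,\sqrt{1+y^{-2}}\right\}<1.14.$$

The required averages are $\langle t^{-1}\rangle\le3/2$ for $\alpha=1/2$, and $\langle t^{-2}\rangle=2\mu/3$ for $\alpha=3/2$. It follows that

$$\sqrt{F(x)}\le\sqrt{1+\frac{9}{4c^2}}+\frac{1.14}{c^2}.$$

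We divide by the first lower bound in (2.9) for $c\ge0.2$, and by the second for $c\le0.2$, and find

$$F(x)<82\,F(1/c)\qquad\text{for all }x\text{ and all }c\le1. \tag{2.10}$$

Before using these results, let us ask whether a time-dependent sound speed, left open in [3], could rescue a single axion. Let $c_s(\eta)$ be any non-increasing function during the second phase, with $c_m\le c_s\le1$. Take any $\beta\ge0$, and set $\lambda=1+\beta$ and $v=\xi u$. By (2.1), the two quantities

$$E=|u'|^2+c_s^2k^2|u|^2,\qquad G=|v'|^2+\left[c_s^2k^2-\frac{\lambda(\lambda+1)}{\tau^2}\right]|v|^2$$

are non-increasing. They are related by

$$G/\xi^2-E=\frac{2\lambda}{\tau}\,{\rm Re}(u'u^*)-\frac{\lambda}{\tau^2}|u|^2.$$

The right-hand side is at most $E/2$ in modulus whenever $c_sk\tau\ge y_0\equiv2\lambda+1$.

Initially $E_s\le k(2+x^{-2})/2\xi_s^2$, by (2.7). Since $|u|^2\le E/c_m^2k^2$, we have $F\le(1+2x^2)/c_m^2$, which suffices for $x\le y_0/c_m$. For larger $x$, consider the time $\tau_0=y_0/c_mk<\tau_s$. There

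$$\xi^2E\le2G\le2G_s\le3\xi_s^2E_s,$$

so the previous bound acquires a factor $3(\tau_0/\tau_s)^{2\lambda}\le3(y_0/c_mx)^2$. In both cases, for modes outside the horizon at the bounce,

$$F\le3\left[2(3+2\beta)^2+1\right]c_m^{-4}. \tag{2.11}$$

For a flat large-scale spectrum ($\nu=3/2$), reaching $P_c$ requires $F\simeq5\times10^6$. In the range $0\le\beta\le3$ allowed in [3], this forces $c_m\lesssim0.1$, whatever the monotonic profile. A single axion thus needs a small sound speed, and we turn to a model with two.

## 3 A class of pre-big bang models with two axions

We work in the type IIB theory on a six-torus, in units $M_{\rm P}=(8\pi G)^{-1/2}=1$. The initial phase is the string-frame solution used in [3], which we denote by a hat:

$$\hat a\sim(-\hat t)^p,\quad \hat b_i\sim(-\hat t)^{q_i},\quad e^{\hat\phi}\sim(-\hat t)^{3p+Q-1},\qquad 3p^2+\sum_iq_i^2=1. \tag{3.1}$$

Here $p<0$, $q_i\ge0$, $Q=\sum_iq_i$, and $\tau\sim(-\hat t)^{1-p}$.

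The four-dimensional components of the NS-NS and Ramond-Ramond two-forms are dual to two axions, $\chi$ and $\sigma$ respectively. Their backgrounds vanish before the bounce, and their pump fields are [6]

$$\xi_\chi\sim\hat a\,e^{\hat\phi/2}\,\hat V^{-1/2},\qquad \xi_\sigma\sim\hat a\,\hat V^{-1/2},\qquad \hat V=\prod_i\hat b_i. \tag{3.2}$$

Comparison with (2.2) gives

$$\nu_\chi=\frac{1-3p}{1-p},\qquad n\equiv3-2\nu_\sigma=\frac{2-Q}{1-p}. \tag{3.3}$$

As in [3], the initial NS-NS axion accounts for the CMB, so $3-2\nu_\chi=n_s-1$ with $n_s=0.965$. This fixes $p=-0.349$ and $\sum_iq_i^2=0.634$, and therefore $0.796\le Q\le1.952$. In all these backgrounds $\hat\phi$ grows, and the partner $\sigma$ has a blue spectrum, $0.03<n<0.90$.

We shall use the simplest solution, with one shrinking and five static internal dimensions. It has

$$n=0.892,\qquad \nu_\sigma=1.054. \tag{3.4}$$

The normalization of $e^{\hat\phi}$ is an integration constant. We choose it so that $\hat\phi=0$ is reached at small curvature, where type IIB supergravity holds for any value of the dilaton. The same solution is then described by the weakly coupled S-dual variables [14]

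$$ds^2=e^{-\hat\phi/2}d\hat s^2,\qquad \phi=-\hat\phi.$$

With $\kappa=(1-3p-Q)/4>0$, the new Kasner exponents are $(p+\kappa)/(1+\kappa)$ and $(q_i+\kappa)/(1+\kappa)$. The first is negative because $Q>1+p$, and the others are positive. We again have three inflating and six shrinking dimensions. For the solution (3.4) the exponents are $-0.028$ for the external space, and $0.845$ and $0.238$ (five times) for the torus.

Conformal time is unchanged. In terms of the four-dimensional coupling $g=e^{\phi/2}V^{-1/2}$, the pump fields of the axions and of the metric become

$$\xi_\sigma\sim ag,\qquad \xi_\chi\sim aV^{-1/2},\qquad \xi_h\sim a/g\sim\tau^{1/2}. \tag{3.5}$$

Thus $\sigma$ is now the Kalb-Ramond axion, and $g^2\sim\tau^{-\nu_\sigma}$ grows.

The string phase starts at $\tau_s$, when the curvature of this frame reaches the string scale. Since $e^\phi\sim(\xi_\sigma/\xi_\chi)^2\sim\tau^{n+1-n_s}$, the Hubble rates at the self-dual point are smaller than those at $\tau_s$ by a factor $e^{1.05\phi_s}$. The crossing therefore occurs at small curvature whenever $e^{\phi_s}\ll1$.

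During the string phase we take, as in [3, 15],

$$a\sim\tau^{-1},\qquad g\sim\tau^{-\beta},\qquad \beta>0.$$

The volume did not enter separately in [3], and we write $V\sim\tau^{2\gamma}$. It shrinks for $\gamma>0$, is frozen for $\gamma=0$ and re-expands for $\gamma<0$. The indices in (2.2) are then

$$\mu_\sigma=\tfrac32+\beta,\qquad \mu_\chi=\tfrac32+\gamma,\qquad \mu_h=\tfrac32-\beta. \tag{3.6}$$

The growth of the coupling makes the spectrum of $\sigma$ red in the string phase. Being blue at lower frequencies, it has a peak near $k_s$, already for $c_s=1$. For comparison with [3] we also allow $c_s=c\le1$, for the Kalb-Ramond axion $\sigma$ only.

After the bounce the moduli are stabilized. Both axions acquire quadratic potentials, with initial values $\sigma_i\sim\chi_i\sim1$, and decay gravitationally at the scales $\Gamma=m^3$. We take $m_\sigma=H_1$, as in [3], and a lighter partner with

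$$\epsilon\equiv m_\chi/\Gamma_\sigma=m_\chi/H_1^3\ll1. \tag{3.7}$$

The other axions of the compactification are assumed not to act as curvatons.

Let $N(\sigma,\chi)$ be the number of e-folds from the bounce to a uniform-density surface after both decays, which we treat as instantaneous. The curvature perturbation is $\mathcal R=\delta N$.

For $H\ge\Gamma_\sigma$, the equation $\ddot\chi+3H\dot\chi=-m_\chi^2\chi$ shows that the displacement of $\chi$, its velocity in Hubble units and its energy fraction are all $O(\epsilon^2)$. Up to such terms, the expansion until $H=\Gamma_\sigma$ depends only on $\sigma$. At that time the state consists of radiation of fixed density and of $\chi$ at rest, and it retains no memory of $\sigma$. Therefore

$$N(\sigma,\chi)=N_1(\sigma)+N_2(\chi)+O(\epsilon^2). \tag{3.8}$$

In particular, the later domination of $\chi$ does not erase the perturbation generated by $\sigma$. The same happens in mixed inflaton-curvaton models [16].

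The transfer coefficients $f_\sigma=N_1'$ and $f_\chi=N_2'$ are of order one. For a curvaton that dominates before decaying, $\rho a^3\propto\sigma_i^2$ gives $f=2/(3\sigma_i)$ [17], and we use $f_\sigma=f_\chi=2/3$ in numerical values. Other choices, such as the value $0.37$ used in [3], rescale $g_s/g_1$ and $V_s/V_1$ by factors of order one.

From (2.4), the two uncorrelated contributions to the curvature spectrum are

$$P_\sigma=\left(\frac{f_\sigma H_1}{2\pi}\right)^2\left(\frac{g_1}{g_s}\right)^2F_\sigma(x),\qquad P_\chi=\left(\frac{f_\chi H_1}{2\pi}\right)^2\frac{V_s}{V_1}\,F_\chi(x), \tag{3.9}$$

where $g_1/g_s=z_s^\beta$ and $V_s/V_1=z_s^{2\gamma}$. The ratio of the prefactors is $(f_\sigma/f_\chi)^2e^{\phi_1-\phi_s}$, the relation anticipated in Sect. 1.

The pump field $\xi_h$ is that of [3]. The scalar and tensor metric spectra hence grow as $k^3$ (up to logarithms) below $k_s$, and as $k^{2\beta}$ above it. The scalar one is $P_\psi\lesssim H_1^2/2\pi^2$. For $\beta\le1$, Eq. (2.6) gives $P_T\lesssim(2H_1^2/\pi^2)(k/k_1)^{2\beta}$ on the string branch. With the standard radiation-era transfer, the present graviton density obeys

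$$\Omega_g\lesssim1.5\times10^{-6}P_T\lesssim3\times10^{-7}H_1^2, \tag{3.10}$$

and the dust eras can only lower it.

## 4 Phenomenological and self-consistency constraints

We first impose the CMB normalization $P_\chi(k_*)=A_s=2.1\times10^{-9}$ at $k_*=0.05\ {\rm Mpc}^{-1}$ [18]. Using (2.6) with $C(\nu_\chi)=1.026$, it reads

$$\frac{V_1}{V_s}=\left(\frac{H_1}{H_f}\right)^2,\qquad H_f=2.4\times10^{-4}\left(\frac{k_s}{1.5\times10^{13}\,{\rm Mpc}^{-1}}\right)^{(n_s-1)/2}. \tag{4.1}$$

Here $H_f$ is the bounce scale for a frozen torus. Since $\chi$ dominates when it decays, the CMB non-Gaussianity is that of an ordinary curvaton, $|f_{NL}|\sim1$.

Next come the other requirements of [3]:

- stability, $0\le\beta\le3$, and sub-Planckian curvature, $H_1<1$;
- negligible backreaction, $P<1$ for all modes;
- dominance of the nearly flat branch up to $k_{LS}=3\ {\rm Mpc}^{-1}$;
- axion decay before nucleosynthesis, $m_\chi\gtrsim10^{-14}$;
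- the graviton bounds from nucleosynthesis, interferometers and pulsars, the strongest being $\Omega_g<10^{-8}$.

By (3.10), the last group holds for $H_1\le0.1$. So does the more recent limit $\Omega_g<5.8\times10^{-9}$ at 25 Hz [19]. Ref. [3] also assumes that the mode $k_s/c$ re-enters after the axion decay. This only orders the spectral branches, and is not needed for (3.10).

We add two constraints not considered in [3]. CMB spectral distortions require $P\lesssim10^{-5}$ for $k\lesssim10^4\ {\rm Mpc}^{-1}$ [20]. Moreover, long-wavelength fluctuations modulate the PBH abundance, and so generate a dark-matter isocurvature mode $S$ [11, 12].

We estimate $S$ to leading order in the non-Gaussianity. The collapsing fraction is $\sim e^{-w^2/2}$, with $w\simeq8$ for PBH dark matter and $w\propto1/|N_{,\sigma}|$. Varying with respect to the long-wavelength fields gives

$$S\simeq w^2\left[\frac{N_{,\sigma\sigma}}{N_{,\sigma}^2}\,\mathcal R_\sigma+\frac{N_{,\sigma\chi}}{N_{,\sigma}N_{,\chi}}\,\mathcal R_\chi\right], \tag{4.2}$$

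where $\mathcal R_\sigma$ and $\mathcal R_\chi$ are the two parts of $\mathcal R$. Planck requires $|S/\mathcal R|\lesssim0.03$ for a fully correlated mode, and $P_S\lesssim0.04A_s$ for an uncorrelated one [18].

The first coefficient in (4.2) has modulus about 100 for $N_1=\frac23\ln\sigma$, and about 56 for the transfer function of [3] at $\sigma_i=1$. With a single axion, $\mathcal R_\sigma$ is the whole CMB perturbation. PBHs are then limited to $\lesssim10^{-3}$ of the dark matter, unless $\sigma_i$ is tuned to cancel this coefficient.

In our model the CMB comes from $\mathcal R_\chi$, whose coefficient is $O(w^2\epsilon^2)$ by (3.8). This suppression does not depend on the collapse criterion. At $\epsilon=0$ a long-wavelength $\delta\chi$ only adds a constant to $N$, which is a local rescaling of coordinates. The two isocurvature conditions are then met for

$$\epsilon\lesssim10^{-2},\qquad P_\sigma(k_*)\lesssim8\times10^{-15}. \tag{4.3}$$

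## 5 Allowed region for PBH production

A PBH of mass $M$ forms from the mode $k_M$ that re-enters at

$$H_M=4\pi/M=5.5\times10^{-25}\,(10^{20}\,{\rm g}/M).$$

After the bounce the Universe passes through $\sigma$ domination, radiation, $\chi$ domination and radiation again. The transitions occur at $H\simeq H_1^3$, $m_\chi$ and $m_\chi^3$. Since $aH\propto H^{1/3}$ for dust and $aH\propto H^{1/2}$ for radiation,

$$\frac{k_1}{k_M}\simeq\frac{H_1^{5/6}m_\chi^{1/3}}{D\,H_M^{1/2}},\qquad k_M\simeq1.5\times10^{13}\,D\left(\frac{10^{20}\,{\rm g}}{M}\right)^{1/2}{\rm Mpc}^{-1}, \tag{5.1}$$

with $D=\min\{1,(m_\chi^3/H_M)^{1/6}\}$. The PBHs form in the final radiation era when $D=1$.

Let us now fix any $M$ in the window $10^{18}-10^{22}$ g, and any parameters in the range

$$0.01\le c\le1,\qquad 10^{-4}\le H_1\le\min\left\{0.1,\ \frac{0.94}{U(c)}\right\},\qquad 10^{-14}\le m_\chi\le10^{-2}H_1^3. \tag{5.2}$$

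This range is non-empty for every such $c$, because $0.94/U(c)\ge2.7\times10^{-4}$. We show that $z_s$, $\beta$ and $\gamma$ can always be chosen so as to meet the criterion and the constraints of [3].

First we place the peak by setting $k_s=ck_M$, which fixes $z_s$. The equation of state lies between dust and radiation, so

$$z_s\ge k_1/k_M\ge(H_1/H_M)^{1/3}>10^6.$$

By (3.9), the condition $P_\sigma(k_M)=P_c$ becomes

$$z_s^{\beta}\sqrt{F_\sigma(1/c)}=\frac{0.3\,\pi}{H_1}. \tag{5.3}$$

The left-hand side is continuous in $\beta$. At $\beta=0$ it is at most $U(c)<0.3\pi/H_1$, by (2.9) and (5.2). At $\beta=1$ it is at least $5z_s/6$, which exceeds $10^4>0.3\pi/H_1$. Hence there is a solution with $0<\beta<1$.

Eq. (4.1) then determines $\gamma=\ln(H_f/H_1)/\ln z_s$. It satisfies $|\gamma|<1/2$, so that $\mu_\chi>0$ as assumed.

The backreaction condition follows from (2.10), which gives $P_\sigma<0.82$ for all modes, while $P_\chi$ and $P_\psi$ stay below $10^{-3}$. The graviton and nucleosynthesis bounds hold by (5.2).

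On large scales, (2.6) and the inequalities $C(\nu_\sigma)\le1$ and $F_\sigma(1/c)\ge25/(36c^2)$ give

$$P_\sigma(k)\le1.44\,P_c\left(\frac{k}{k_M}\right)^{n},\qquad k\ll k_s. \tag{5.4}$$

Throughout (5.2) we have $k_M>3\times10^9\ {\rm Mpc}^{-1}$. Therefore $P_\sigma(k_{LS})<2\times10^{-10}$, well below $P_\chi$, and the $k^3$ metric spectrum is smaller still. Likewise $P_\sigma(10^4\,{\rm Mpc}^{-1})<2\times10^{-7}$, which satisfies the distortion bound. This completes the verification.

It remains to impose (4.3), whose first condition is already contained in (5.2). By (5.4), the second holds if

$$n\log_{10}(k_M/k_*)\gtrsim12.3.$$

For the solution (3.4) and formation in the radiation era, this is true for all $M\lesssim2\times10^{21}$ g. At $M=10^{20}$ g it holds for any background with $n\gtrsim0.85$.

Formation in the radiation era requires $m_\chi^3>H_M$, and hence $H_1\gtrsim10^{-2}$ for this mass. This is the range expected for the string scale [5], whereas the models of [3] need $H_1\lesssim10^{-3}$.

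For $c_s=1$ the solution is particularly simple. Eqs. (2.9), (4.1) and (5.3) give

$$0.88\,H_1\le\frac{g_s}{g_1}\le1.86\,H_1,\qquad e^{\phi_s-\phi_1}\sim10^{-7}. \tag{5.5}$$

The table shows three examples with $c_s=1$ and $M=10^{20}$ g. The intervals for $\beta$ follow from (5.5), and $b_1/b_s=(V_1/V_s)^{1/6}$ is the mean change of the internal radii during the string phase.

| | $H_1$ | $m_\chi$ | $z_s$ | $\beta$ | $b_1/b_s$ | formation era |
|---|---|---|---|---|---|---|
| A | $2.6\times10^{-4}$ | $10^{-13}$ | $2\times10^{7}$ | 0.45–0.51 | 1 | dust |
| B | $2\times10^{-2}$ | $5\times10^{-8}$ | $2\times10^{8}$ | 0.17–0.22 | 4.4 | radiation |
| C | $10^{-1}$ | $10^{-5}$ | $4\times10^{9}$ | 0.07–0.11 | 7.5 | radiation |

Example A shows that a frozen torus is enough to meet the requirements of [3]. Examples B and C also satisfy (4.3).

Let us finally consider the overproduction of light PBHs noted in [4]. In example C, Eq. (2.6) puts the spectrum below $P_c/2$ on the scales with $M\lesssim10^{15}$ g. In the Gaussian estimate this at least doubles the exponent of the collapse probability during the radiation era.

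For the dust era, the criterion of [4] allows collapse only for masses below

$$\frac{4\pi}{m_\chi^3}\left(\frac25\sqrt P\right)^{3/2}.$$

In example C this is less than $5\times10^8$ g, and such black holes evaporate before nucleosynthesis. For A and B we have not settled the question. It depends on whether dust collapse is very efficient [21], or barely more efficient than in radiation [22].

## 6 Conclusion

We have shown that PBH production in the pre-big bang scenario does not need a small sound speed. With one axion, Eq. (2.11) requires $c_s\lesssim0.1$ for every monotonic profile. With the S-dual pair, the criterion and the observational constraints of [3] can be met for every $c_s$ from the upper edge of the earlier window up to $c_s=1$, and for every mass in the dark-matter range. Part of the allowed region also passes the isocurvature test, which the single-axion model generically fails.

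The inequalities of Sect. 2 are exact, and the construction of Sect. 5 follows from them within the stated model. The isocurvature and light-PBH constraints are leading-order estimates.

Two further limitations should be kept in mind. First, the abundance depends exponentially on the peak amplitude, so $g_s/g_1$ must be adjusted, as the amplitude must be in any model of this kind. Since $\langle\delta\sigma^2\rangle$ is of order $0.1$, nonlinear corrections will shift the threshold. A moderate shift is absorbed by $g_s/g_1\propto P_c^{-1/2}$, but the mass function requires a non-Gaussian calculation.

Second, $\beta$ and $\gamma$ are parameters, and we have not derived them from an $\alpha'$-corrected solution. If one also identifies $H_1$ with the string scale ($g_1\simeq H_1$) and requires $V_s\ge1$ in string units, then $e^{\phi_1}\gtrsim H_1^4/H_f^2$. This is of order one in example B, while example C would reach strong ten-dimensional coupling before the bounce. No such condition is imposed in [3].

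The scenario can be tested with gravitational waves. In the radiation era the peak induces a background $\Omega\simeq3\times10^{-5}P^2\sim3\times10^{-9}$ [23], near $0.02\,(10^{20}\,{\rm g}/M)^{1/2}$ Hz. For $c_s=1$ its high-frequency tail falls as $k^{-4\beta}$, while the primordial graviton spectrum rises as $k^{2\beta}$, up to the frequency at which the dust era modifies both. Measuring the two slopes would test the S-duality relation (3.6) between the axion and metric pump fields.
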